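\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\Fr{\operatorname{Fr}}
\def\GL{\operatorname{GL}}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\Rep{\operatorname{Rep}}
\def\soc{\operatorname{soc}}
\def\Spec{\operatorname{Spec}}
\def\TExt{\widehat{\operatorname{Ext}}{}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Symmetry and bounded Betti numbers]
{Symmetry of Ext vanishing for modules with bounded Betti numbers}
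\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Over a commutative local Gorenstein ring, eventual vanishing of
$\Ext$ is known to be symmetric for modules of finite complete
intersection dimension.  It is not symmetric in general, even when one
of the two modules has constant Betti numbers.

This paper proves that if the ring contains $\BQ$, then symmetry holds
for any two modules with bounded Betti numbers, periodic or not.  In
the artinian case, the lengths of the $\Ext$ groups in the two
directions eventually run through the same periodic sequence in
opposite orders.  The proof uses $p$-adic dynamics.

The same results hold for one-sided modules over Frobenius algebras.
There they are shown to fail in positive characteristic, and for Betti
numbers of linear growth.

\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

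Consider finitely generated modules $M$ and $N$ over a commutative
local Gorenstein ring $A$.  Ever since Avramov and Buchweitz \cite{AB}
proved it for complete intersections, it has been asked what makes the
equivalence
\begin{equation}
\label{equ:symmetry}
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,M) = 0
\end{equation}
true.  It holds if $A$ has the AB property \cite{HJ} or codimension at
most four \cite{Sega}.  J\o rgensen \cite{J} proved it when $M$ and
$N$ have finite complete intersection dimension, and Bergh
\cite{BerghRed} when they have reducible complexity.  Non-commutative
versions appear in \cite{BerghQ}, \cite{FMP}, \cite{J}, and
\cite{Mori}.  On the other hand, Jorgensen and \c{S}ega \cite{JS2}
found a counterexample in which $M$ has constant Betti numbers.

The positive results rest on cohomology operators or on a rigidity
property, called property (R) in \cite{J}, by which eventual vanishing
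of $\Ext$ forces all of Tate cohomology to vanish.  These tools are
already unavailable for modules with bounded Betti numbers.  Such
modules need not be eventually periodic \cite{GP}, and they are the
source of the counterexamples to the AB property in \cite{JS1}.

Nevertheless, theorem \ref{thm:commutative} below says that {\em if
$A$ is any commutative local Gorenstein ring containing $\BQ$, then
\eqref{equ:symmetry} holds whenever $M$ and $N$ both have bounded
Betti numbers.}  By \cite{JS2}, the word ``both'' cannot be omitted.

For a Frobenius algebra $A$ in characteristic zero with symmetrizing
automorphism $\sigma$, theorem \ref{thm:Frobenius} gives
\begin{equation}
\label{equ:twisted}
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,{}^{\sigma}\!M) = 0
\end{equation}
under the same condition on $M$ and $N$.  In contrast to \cite{J},
these need not be bimodules and $A$ need not have the AB property.
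The theorem in fact says more: The dimensions of the Tate cohomology
groups $\TExt_A^n(M,N)$ agree with a periodic function of $n$ in $\BZ$
outside a finite set.  Theorem \ref{thm:semilocal} extends
\eqref{equ:twisted} to certain semi-local algebras.

The cause of this symmetry is arithmetic.  Theorem \ref{thm:sharp}
shows that it holds for all Frobenius algebras over a field $k$
precisely when $k$ has characteristic zero or is algebraic over a
finite field.  It also shows that bounded growth cannot be relaxed to
linear growth.  The examples are not commutative, and I do not know
whether these two limitations are real for commutative rings.

The proof separates two properties: property (G) (``Generic'') of a
pair of modules and property (Z) (``Zeros'') of a field automorphism.
The syzygies of $M$ behave like an orbit of a birational map, and the
non-vanishing of $\Ext_A^n(M,N)$ means that the orbit meets a
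subvariety.  This resembles the dynamical Mordell-Lang conjecture.
The key observation is that Tate cohomology does not change when $M$
and $N$ are {\em simultaneously} replaced by their syzygies.  So the
pair can be exchanged for a generic point of the closure of its orbit,
and a generic point can be placed $p$-adically wherever it is
convenient.

Several ingredients are borrowed.  The study of syzygies through
module varieties goes back to Dade \cite{Dade}.  Section \ref{sec:Z}
is the $p$-adic method of \cite{Bell} and \cite{BGT}, combined with
Hrushovski's theorem as in \cite{Amerik} and \cite{Fak}, and no
novelty is claimed for it.  Skolem-Mahler-Lech theorems for other
homological invariants are proved in \cite{BSS} and \cite{Kartal},
where the dynamics comes from an automorphism of the ambient space.

Section \ref{sec:main} defines the two properties and deduces symmetry
from them.  Sections \ref{sec:G} and \ref{sec:Z} establish the
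properties, section \ref{sec:theorems} contains the symmetry theorems,
and section \ref{sec:limits} contains the examples.

\section{An abstract periodicity result}
\label{sec:main}

\begin{Definition}[Property (Z)]
\label{dfn:Z}
Let $\tau$ be an automorphism of a field $F$.

Suppose that whenever $K$ is an extension field of $F$, and $a_1,
\ldots, a_r$ are in $F$ and $b_1, \ldots, b_r$ in $K$, there is $d
\geqslant 1$ so that on each residue class of $\BZ$ modulo $d$, the
function
\[
  n \mapsto \tau^n(a_1)b_1 + \cdots + \tau^n(a_r)b_r
\]
is either identically zero or has only finitely many zeros.

Then $\tau$ is said to have property (Z).
\end{Definition}

\begin{Setup}
\label{set:Frobenius}
In this section and the next, $A$ is a finite dimensional Frobenius
algebra over a field $k$, and modules are finite dimensional
left-modules.  Write $D = \Hom_k(-,k)$, and let $\sigma$ be a
symmetrizing automorphism, that is, $DA \cong {}^{\sigma}\!A$ as
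bimodules.  Thus ${}^{\sigma}\!M \cong DA \otimes_A M$.  For an
extension field $K$ of $k$, write $A_K = K \otimes_k A$.
\end{Setup}

\begin{Remark}
\label{rmk:Tate}
The following facts are standard; see \cite[chp.\ IV]{ARS} and
\cite{Buchweitz}.

Call a module $L$ reduced if it has no non-zero projective summand.
This is equivalent to $\soc(A)L = 0$.  The minimal syzygy $\Omega L$
of any module is reduced, and $\Omega$ permutes the isomorphism
classes of reduced modules.

A complete resolution of $M$ is an exact complex $T$ of projective
modules with $\Coker(T^{-1} \rightarrow T^0) \cong M$, and
$\TExt_A^n(M,N) = \HH^n \Hom_A(T,N)$.  This equals $\Ext_A^n(M,N)$
for $n \geqslant 1$.  The numbers
\[
  e_n(M,N) = \dim_k \TExt_A^n(M,N)
\]
are unchanged by extension of the ground field, and satisfy
\begin{align}
\label{equ:shift}
  e_n(\Omega^a M,\Omega^b N) & = e_{n+a-b}(M,N), \\
\label{equ:duality}
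  e_n(N,{}^{\sigma}\!M) & = e_{-n-1}(M,N).
\end{align}
The second formula is Auslander-Reiten duality.

Let $\Rep_m$ be the affine $k$-scheme of algebra homomorphisms from
$A$ to $m \times m$ matrices.  Its $K$-points are the $A_K$-module
structures on $K^m$, and the orbits of $\GL_m(K)$ are the isomorphism
classes.
\end{Remark}

\begin{Lemma}
\label{lem:complex}
On $\Rep_m \times \Rep_{m'}$ there is a complex of trivial vector
bundles of finite rank whose fibre at any $K$-point $(L,L')$ has
cohomology $\TExt_{A_K}(L,L')$.

In particular, each $e_n$ is upper semi-continuous.
\end{Lemma}

\begin{proof}
The enveloping algebra $A^e$ is Frobenius, so $A$ has a complete
resolution $T$ by finitely generated free $A^e$-modules.  Starting
from $A$ and using that projective $A$-modules are injective,
induction in both directions shows that all modules of cycles in $T$
are projective from the right.  So $T$ splits as a complex of
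right-modules, and $T \otimes_A L$ is a complete resolution of $L$
over $A_K$.

The terms of
\[
  \Hom_{A_K}(T \otimes_A L,L') \cong \Hom_{A^e}(T,\Hom_K(L,L'))
\]
are fixed finite powers of the space of $m' \times m$ matrices, and
the differentials are polynomial in the coordinates of $L$ and $L'$.
\end{proof}

\begin{Definition}
\label{dfn:parameter}
Let $k$ be algebraically closed.  A parameter space is an irreducible
affine variety $W$ together with a flat surjective morphism $\pi : U
\rightarrow W$, where $U$ is an irreducible locally closed subvariety
of some $\Rep_m$, so that the following holds for each algebraically
closed extension $K$ of $k$: The modules in $U(K)$ are reduced, and
two of them are isomorphic if and only if they have the same image in
$W(K)$.

The module lying over $w$ in $W(K)$ is denoted by $L_w$.
\end{Definition}

\begin{Lemma}
\label{lem:closed}
Let $W$ be a parameter space, let $K$ be an algebraically closed
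extension of $k$, and let $L$ be an $A_K$-module.

Then $\{\, w \in W(K) \mid e_n(L_w,L) \geqslant c \,\}$ is Zariski
closed for all $n$ and $c$.
\end{Lemma}

\begin{proof}
By lemma \ref{lem:complex}, the complement is the image of an open
subset of $U(K)$.  The base change of $\pi$ to $K$ is flat and of
finite type, hence open.
\end{proof}

\begin{Definition}[Property (G)]
\label{dfn:G}
Let $k$ be algebraically closed and let $M$ and $N$ be $A$-modules.

Suppose there are a parameter space $W$, a $k$-automorphism $\tau$ of
the function field $k(W)$, an algebraically closed extension $K$ of
$k(W)$, an integer $d \geqslant 1$, and $A_K$-modules $\widetilde{M}$
and $\widetilde{N}$, so that for each $n$ in $\BZ$,
\begin{enumerate}
  \item $e_n(\widetilde{M},\widetilde{N}) = e_n(M,N)$,
  \item $\Omega^{dn}\widetilde{M} \cong L_{w_n}$, where $w_n$ is the
  $K$-point of $W$ given by
  \[
    k[W] \subseteq k(W) \stackrel{\tau^n}{\longrightarrow} k(W)
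    \subseteq K.
  \]
\end{enumerate}

Then the pair $(M,N)$ is said to have property (G) with automorphism
$\tau$.
\end{Definition}

\begin{Theorem}
\label{thm:main}
Let $k$ be algebraically closed.  Suppose that $(M,N)$ has property
{\rm (G)} with an automorphism which has property {\rm (Z)}.

Then there is a periodic function $g$ on $\BZ$ so that $e_n(M,N)
\geqslant g(n)$ for each $n$ in $\BZ$, with equality for all but
finitely many $n$.
\end{Theorem}

\begin{proof}
Use the notation of definition \ref{dfn:G}.  For $0 \leqslant s < d$,
equation \eqref{equ:shift} gives
\[
  e_{dn+s}(M,N)
  = e_s(\Omega^{dn}\widetilde{M},\widetilde{N})
  = e_s(L_{w_n},\widetilde{N}).
\]
The sets
\[
  Z_{s,c} = \{\, w \in W(K) \mid e_s(L_w,\widetilde{N}) \geqslant c \,\}
\]
are closed by lemma \ref{lem:closed}, and empty for large $c$ by lemma
\ref{lem:complex}.  So altogether they are defined by finitely many
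equations.  Each equation has the form $\sum a_i \otimes b_i$ in $k[W]
\otimes_k K$, and its value at $w_n$ is $\sum \tau^n(a_i)b_i$.

Let $d'$ be a common multiple of the moduli which property (Z)
provides for these equations.  As $n$ runs through a residue class
modulo $d'$, each $Z_{s,c}$ contains $w_n$ either for all $n$ or for
only finitely many $n$.  Hence on each residue class modulo $dd'$, the
function $n \mapsto e_n(M,N)$ takes its minimal value with only
finitely many exceptions.  Define $g$ on the class to be this minimal
value.
\end{proof}

\begin{Remark}
\label{rmk:consequence}
The conclusion of the theorem implies \eqref{equ:twisted}, because by
equation \eqref{equ:duality} either side is equivalent to $g = 0$.
More precisely, if $d$ is a period of $g$, then
\begin{equation}
\label{equ:lengths}
  \dim_k \Ext_A^i(M,N) = g(i) = \dim_k \Ext_A^j(N,{}^{\sigma}\!M)
\end{equation}
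for all large $i$ and $j$ for which $d$ divides $i+j+1$.
\end{Remark}

\section{Property {\rm (G)}}
\label{sec:G}

The aim of this section is to obtain property (G) from a bound on the
Betti numbers.

\begin{Definition}
A finitely generated module over a noetherian ring is called bounded
if it has a projective resolution whose terms can all be generated by
the same finite number of elements.

Over a commutative local ring, this means that the Betti numbers are
bounded.
\end{Definition}

Call a set of positive integers large if it has positive upper
density.  If a finite union of sets is large, then so is one of the
sets.  The following lemma is the classical recurrence principle.

\begin{Lemma}
\label{lem:recurrence}
If $J$ is large, then there is $d \geqslant 1$ so that $\{\, j \in J
\mid j+d \in J \,\}$ is large.
\end{Lemma}

\begin{proof}
Let $\delta$ be the upper density of $J$ and pick $s > 1/\delta$.  If
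there were no such $d$, then the sets $J+1, \ldots, J+s$ would meet
pairwise in sets of density zero, so their union would have upper
density $s\delta > 1$.
\end{proof}

\begin{Lemma}
\label{lem:constructible}
Let $k$ be algebraically closed, let $W$ be a parameter space, and let
$d \geqslant 1$.

Then there is a constructible subset $\Gamma$ of $W \times W$ so that
\[
  \Gamma(K) = \{\, (w,w') \mid \Omega^d L_w \cong L_{w'} \,\}
\]
for each algebraically closed extension $K$ of $k$.  Both projections
$\Gamma(K) \rightarrow W(K)$ are injective.
\end{Lemma}

\begin{proof}
Let $L$ and $L'$ be in $U(K)$, in the notation of definition
\ref{dfn:parameter}.  Since $L'$ is reduced, $\Omega^d L \cong L'$
holds if and only if there is an exact sequence
\[
  0 \rightarrow L' \rightarrow P_{d-1} \rightarrow \cdots
  \rightarrow P_0 \rightarrow L \rightarrow 0
\]
with each $P_i$ projective of dimension at most $m(\dim_k A)^d$.
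There are finitely many choices for the $P_i$, all defined over $k$
because $k$ is algebraically closed.  For each choice, the tuples
consisting of $L$, $L'$, and the maps of such a sequence form a
locally closed set defined over $k$.  Let $\Gamma$ be the union of the
images of these sets in $W \times W$; it is constructible by
Chevalley's theorem.

The projections are injective because $\Omega^d$ permutes the
isomorphism classes of reduced modules.
\end{proof}

\begin{Proposition}
\label{pro:G}
Let $k$ be algebraically closed of characteristic zero, and let $M$
and $N$ be bounded $A$-modules.

Then $(M,N)$ has property {\rm (G)}.
\end{Proposition}

\begin{proof}
The dimensions of $\Omega^j M$ and $\Omega^j N$ for $j \geqslant 1$
are bounded, so they have constant values $m$ and $m'$ on a large set
$J_0$.  For $j$ in $J_0$, let $O_j \subseteq \Rep_m$ be the orbit of
$\Omega^j M$.

{\em The parameter space.}
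Among the closed $\GL_m$-stable subsets $X$ of $\Rep_m$ for which
\[
  J = \{\, j \in J_0 \mid O_j \subseteq X \,\}
\]
is large, choose a minimal one.  Since $\GL_m$ is connected, the
irreducible components of $X$ are stable and each orbit lies in one of
them, so $X$ is irreducible.  Minimality also shows that the union of
the $O_j$ over any large subset of $J$ is dense in $X$.  In
particular, $\soc(A)$ annihilates each module in $X(K)$, so these
modules are reduced.

By Rosenlicht's theorem \cite{Rosenlicht}, a dense open stable subset
$U$ of $X$ has a geometric quotient $\pi : U \rightarrow W$.  After
shrinking $W$, I can assume that $W$ is affine and $\pi$ is flat.  The
morphism $\GL_m \times U \rightarrow U \times_W U$ is surjective, so
the fibres of $\pi$ are orbits over each algebraically closed
extension of $k$.  Hence $W$ is a parameter space.

By minimality, the set of $j$ in $J$ with $O_j \subseteq X \setminus
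U$ is not large.  Remove it from $J$.  Each $j$ in $J$ now determines
a point $v_j = \pi(O_j)$ of $W$, and
\begin{equation}
\label{equ:dense}
  \{\, v_j \mid j \in J' \,\} \; \mbox{is dense in $W$ for each large
  $J' \subseteq J$.}
\end{equation}

{\em The automorphism.}
Choose $d$ by lemma \ref{lem:recurrence} and $\Gamma$ by lemma
\ref{lem:constructible}.  Then $(v_j,v_{j+d})$ is defined and lies in
$\Gamma$ for a large set of $j$.  Write $\Gamma$ as a finite union of
irreducible locally closed subvarieties.  One of these, $\Gamma_0$,
contains $(v_j,v_{j+d})$ for a large set of $j$.  By
\eqref{equ:dense}, both projections $p_1, p_2 : \Gamma_0 \rightarrow
W$ are dominant.  They are also injective, and so birational because
the characteristic is zero.

Hence $\tau = (p_1^*)^{-1} p_2^*$ is a $k$-automorphism of $k(W)$.  If
$w : k(W) \rightarrow K$ is any $k$-embedding into an algebraically
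closed field, then $(w,w\tau)$ is in $\Gamma_0(K)$, and so
\begin{equation}
\label{equ:tau}
  \Omega^d L_w \cong L_{w\tau}.
\end{equation}

{\em The generic modules.}
For $j$ in $J$, let $y_j$ in $\Rep_{m'}(k)$ represent $\Omega^j N$.
Consider
\[
  S = \{\, (x,y_j) \mid j \in J, \; x \in O_j(k) \,\}
  \subseteq U \times \Rep_{m'}.
\]
By equation \eqref{equ:shift}, each function $e_n$ has the constant
value $e_n(M,N)$ on $S$.  Some irreducible component $Y$ of the
closure of $S$ dominates $W$, and $S \cap Y$ is dense in $Y$.  Let $K$
be an algebraic closure of $k(Y) \supseteq k(W)$, and let
$(\widetilde{M},\widetilde{N})$ be the pair of $A_K$-modules given by
the generic point of $Y$.

For fixed $n$, lemma \ref{lem:complex} shows that $e_n$ takes its
generic value on a dense open subset of $Y$.  This subset meets $S$,
so $e_n(\widetilde{M},\widetilde{N}) = e_n(M,N)$, which is condition
(1) of definition \ref{dfn:G}.

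By construction $\widetilde{M} \cong L_{w_0}$, and equation
\eqref{equ:tau} gives $\Omega^d L_{w_n} \cong L_{w_{n+1}}$ for each
$n$ in $\BZ$.  The $L_{w_n}$ are reduced, so condition (2) follows.
\end{proof}

\section{Property {\rm (Z)}}
\label{sec:Z}

The aim of this section is to show that in characteristic zero,
property (Z) is automatic for the automorphisms which occur in
definition \ref{dfn:G}.

\begin{Remark}
\label{rmk:tools}
Three published results will be needed.  Angle brackets denote power
series whose coefficients tend $p$-adically to zero.

(i) (Hrushovski \cite{Hrushovski}; see \cite[thm.\ 0.1]{Varshavsky}.)
Let $X$ and $V$ be irreducible varieties over $\overline{\BF}_q$, with
$X$ defined over $\BF_q$, and let $\Fr$ be the Frobenius morphism of
$X$.  If $c_1, c_2 : V \rightarrow X$ are dominant morphisms, then for
each large $\ell$ there is $x$ in $V(\overline{\BF}_q)$ with $c_2(x) =
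\Fr^{\ell}(c_1(x))$.

(ii) (Poonen \cite[thm.\ 1]{Poonen}, refining \cite{Bell}.)  Let $p$
be odd and let $\Lambda$ be the ring of integers in a finite extension
of $\BQ_p$.  If $\Psi$ in $\Lambda\langle z_1, \ldots, z_h \rangle^h$
satisfies $\Psi(z) \equiv z$ modulo $p$, then there is $G$ in
$\Lambda\langle z_1, \ldots, z_h, T \rangle^h$ so that $G(z,n)$ is the
$n$'th iterate $\Psi^n(z)$ for each $n \geqslant 0$.

(iii) (Strassmann; see \cite[chp.\ 4]{Cassels}.)  A non-zero element
of $\BC_p\langle T \rangle$ has only finitely many zeros in $\BZ_p$.
\end{Remark}

\begin{Lemma}
\label{lem:interpolation}
Let $F$ be a finitely generated extension of $\BQ$ with an
automorphism $\tau$, and let $a_1, \ldots, a_r$ be in $F$.

Then there are a prime $p$, an embedding $\iota : F \rightarrow
\BC_p$, an integer $d \geqslant 1$, and series $f_{i,s}$ in
$\BC_p\langle T \rangle$ so that
\[
  \iota(\tau^{dn+s}(a_i)) = f_{i,s}(n)
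  \;\; \mbox{for} \;\; n \in \BZ, \; 0 \leqslant s < d, \;
  1 \leqslant i \leqslant r.
\]
\end{Lemma}

\begin{proof}
The algebraic closure $k_1$ of $\BQ$ in $F$ is a number field, so it
is fixed pointwise by some power $\tau^b$.  Replacing $\tau$ by
$\tau^b$ and the $a_i$ by all $\tau^s(a_i)$ with $0 \leqslant s < b$,
I can assume that $\tau$ fixes $k_1$.

The field $F$ is the function field of a smooth geometrically
irreducible affine $k_1$-variety on which the $a_i$ are regular.
Spreading out gives a ring $O$, obtained from the integers of $k_1$ by
inverting an element, and a smooth $O$-algebra $R \subseteq F$ which
contains the $a_i$ and has fraction field $F$, so that $\cX = \Spec R$
has geometrically irreducible fibres over $O$.  The automorphism
$\tau$ is a birational self-map of $\cX$ over $O$.  So it is induced
by an open immersion
\[
  \varphi : \cV \rightarrow \cX,
\]
where $\cV \subseteq \cX$ is open and non-empty.

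Choose a maximal ideal of $O$, unramified over an odd prime $p$, over
which the fibre of $\cV$ is non-empty.  Let $\BF_q$ be its residue
field.  On this fibre, both $\varphi$ and the inclusion of $\cV$ are
dominant.  So remark \ref{rmk:tools}(i) gives $x$ in
$\cV(\overline{\BF}_q)$ with $\varphi(x) = \Fr^{\ell}(x)$.  Since
$\Fr$ preserves $\cV(\overline{\BF}_q)$ and commutes with $\varphi$,
induction shows that $\varphi^j(x) = \Fr^{j\ell}(x)$ lies in $\cV$ for
each $j \geqslant 0$.  Hence $\varphi^e(x) = x$ for some $e \geqslant
1$, and each iterate of $\varphi$ is an open immersion near $x$.

Let $\kappa \supseteq \BF_q$ be a finite field over which $x$ is
defined.  Its ring of Witt vectors $\Lambda$ is a flat $O$-algebra.
By smoothness, the completed local ring of $\cX \times_O \Spec
\Lambda$ at $x$ is $\Lambda[[t_1, \ldots, t_h]]$, and $\varphi^e$
induces an automorphism
\[
  t \mapsto pu + Et + \mbox{(terms of higher order)}
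\]
with $u$ in $\Lambda^h$ and $E$ in $\GL_h(\Lambda)$.  The substitution
$t = pz$ identifies the $\Lambda$-points of $\cX$ which reduce to $x$
with the points $z$ of $\Lambda^h$.  It turns each function regular at
$x$ into an element of $\Lambda\langle z \rangle$, and turns
$\varphi^e$ into an element of $\Lambda\langle z \rangle^h$ congruent
to $u + Ez$ modulo $p$.

The affine group of $\kappa^h$ is finite, so for some multiple $d$ of
$e$, the series $\Psi$ representing $\varphi^d$ is congruent to $z$
modulo $p$.  Let $G$ be as in remark \ref{rmk:tools}(ii).  By
continuity,
\begin{equation}
\label{equ:G}
  \Psi(G(z,n)) = G(z,n+1)
  \;\; \mbox{for} \;\; z \in \Lambda^h, \; n \in \BZ_p.
\end{equation}

Since $R$ is a domain, the flat homomorphism $R \rightarrow
\Lambda[[t]]$ is injective.  So each non-zero element of $R$ gives a
non-zero series in $\Lambda\langle z \rangle$, whose zero set in
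$\Lambda^h$ is closed with empty interior.  As $R$ is countable,
Baire's theorem gives a point $z_0$ outside all these zero sets.

Now define points of $\cV(\Lambda)$ by
\[
  P_{dn+s} = \varphi^s(G(z_0,n))
  \;\; \mbox{for} \;\; n \in \BZ, \; 0 \leqslant s < d.
\]
Equation \eqref{equ:G} gives $\varphi(P_j) = P_{j+1}$ for each $j$ in
$\BZ$.  By the choice of $z_0$, the point $P_0$ sends the generic
point of $\Spec \Lambda$ to the generic point of $\cX$.  Since
$\varphi$ is an open immersion, the same follows for each $P_j$,
including those with $j < 0$.  So $P_j$ is given by an embedding
$\iota_j : F \rightarrow \Lambda[1/p] \subseteq \BC_p$, and
$\iota_{j+1} = \iota_j \tau$.  With $\iota = \iota_0$ this means
\[
  \iota(\tau^{dn+s}(a_i))
  = a_i(P_{dn+s})
  = (a_i \circ \varphi^s)(G(z_0,n)).
\]
As $a_i \circ \varphi^s$ is regular at $x$, the right hand side is the
value at $n$ of a series in $\Lambda\langle T \rangle$.
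\end{proof}

\begin{Proposition}
\label{pro:Z}
Let $k$ be a field of characteristic zero and let $F$ be a finitely
generated extension of $k$.

Then each $k$-automorphism $\tau$ of $F$ has property {\rm (Z)}.
\end{Proposition}

\begin{proof}
Let $a_i$ and $b_i$ be as in definition \ref{dfn:Z}, and write $F =
k(u_1, \ldots, u_l)$.  Express the $a_i$ and the $\tau^{\pm 1}(u_j)$
rationally in the $u_j$, and let $F_0$ be generated over $\BQ$ by the
$u_j$ and the coefficients of these expressions.  Then $F_0$ contains
the $a_i$ and $\tau(F_0) = F_0$.

Apply lemma \ref{lem:interpolation} to $F_0$.  The field $\BC_p$ is
algebraically closed and uncountable, so $\iota$ extends to $F_0(b_1,
\ldots, b_r)$.  Then
\[
  \iota\Big( \sum_i \tau^{dn+s}(a_i)b_i \Big)
  = \sum_i \iota(b_i) f_{i,s}(n),
\]
and remark \ref{rmk:tools}(iii) completes the proof.
\end{proof}

\section{Symmetry theorems for bounded modules}
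\label{sec:theorems}

The preceding sections combine to give a theorem on Frobenius
algebras, from which the semi-local and commutative cases will be
deduced.

\begin{Theorem}
\label{thm:Frobenius}
Let $A$ be a finite dimensional Frobenius algebra over a field $k$ of
characteristic zero, with symmetrizing automorphism $\sigma$, and let
$M$ and $N$ be finitely generated $A$-left-modules.

Suppose that $M$ and $N$ are bounded.  Then
\[
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,{}^{\sigma}\!M) = 0.
\]

Moreover, there is a periodic function $g$ on $\BZ$ so that
\[
  \dim_k \TExt_A^n(M,N) \geqslant g(n)
\]
for each $n$ in $\BZ$, with equality for all but finitely many $n$.
\end{Theorem}

\begin{proof}
Extension of the ground field preserves boundedness and the numbers
$e_n(M,N)$, so for the second statement I can assume that $k$ is
algebraically closed.  Then $(M,N)$ has property (G) by proposition
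\ref{pro:G}, and the automorphism has property (Z) by proposition
\ref{pro:Z}, so theorem \ref{thm:main} applies.  The first statement
follows as in remark \ref{rmk:consequence}.
\end{proof}

\begin{Theorem}
\label{thm:semilocal}
Let $C$ be a commutative local noetherian Gorenstein ring containing
$\BQ$.  Let $A$ be a $C$-algebra, free of finite rank over $C$, with a
$C$-algebra automorphism $\sigma$ for which $\Hom_C(A,C) \cong
{}^{\sigma}\!A$ as $A$-bimodules.

If $M$ and $N$ are bounded $A$-left-modules, then
\[
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,{}^{\sigma}\!M) = 0.
\]
\end{Theorem}

\begin{proof}
Let $x = x_1, \ldots, x_c$ be a maximal regular sequence in $C$, with
Koszul complex $K(x)$, and let a bar denote reduction modulo $x$.  The
artinian Gorenstein ring $\overline{C}$ has a coefficient field $k$ of
characteristic zero, and $\Hom_k(\overline{C},k) \cong \overline{C}$.
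Hence
\[
  \Hom_k(\overline{A},k)
  \cong \Hom_{\overline{C}}(\overline{A},\overline{C})
  \cong {}^{\sigma}\overline{A},
\]
so $\overline{A}$ is a Frobenius $k$-algebra on which $\sigma$ induces
a symmetrizing automorphism.

Call a finitely generated $A$-module $L$ good if $L \otimes_C K(x)
\rightarrow \overline{L}$ is a quasi-isomorphism.  Projective modules
are good, and so is each $c$'th syzygy, by dimension shifting in
Koszul homology.  Let $L$ and $L'$ be good and let $P$ be a resolution
of $L$ by finitely generated projective modules.  Then $\overline{P}$
is a projective resolution of $\overline{L}$ over $\overline{A}$, and
\[
  \Hom_{\overline{A}}(\overline{P},\overline{L'})
  \cong \Hom_A(P,\overline{L'})
  \simeq \Hom_A(P,L') \otimes_C K(x).
\]

If $E$ is a complex of finitely generated $C$-modules and $y$ is in
the maximal ideal, then there are exact sequences
\[
  0 \rightarrow \HH^i(E)/y\HH^i(E)
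  \rightarrow \HH^i(E \otimes_C K(y))
  \rightarrow \HH^{i+1}(E).
\]
By Nakayama's lemma, $\HH^{\gg 0}(E) = 0$ is therefore equivalent to
$\HH^{\gg 0}(E \otimes_C K(y)) = 0$.  Using this $c$ times gives
\begin{equation}
\label{equ:reduction}
  \Ext_A^{\gg 0}(L,L') = 0
  \; \Leftrightarrow \;
  \Ext_{\overline{A}}^{\gg 0}(\overline{L},\overline{L'}) = 0.
\end{equation}

Since $\overline{A}$ is self-injective, it follows that $\Ext_A^{\gg
0}(L,A) = 0$ for each finitely generated $L$.  So eventual vanishing
of $\Ext_A$ is unaffected when either argument is replaced by a
syzygy, and I can assume that $M$ and $N$ are good.  Then
${}^{\sigma}\!M$ is good too, and $\overline{M}$ and $\overline{N}$
are bounded over $\overline{A}$.  Now combine \eqref{equ:reduction}
with theorem \ref{thm:Frobenius}.
\end{proof}

\begin{Theorem}
\label{thm:commutative}
Let $A$ be a commutative local noetherian Gorenstein ring containing
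$\BQ$, and let $M$ and $N$ be finitely generated $A$-modules with
bounded Betti numbers.  Then
\[
  \Ext_A^{\gg 0}(M,N) = 0
  \; \Leftrightarrow \;
  \Ext_A^{\gg 0}(N,M) = 0.
\]

Moreover, if $A$ is artinian, then there is $d \geqslant 1$ so that
$\Ext_A^i(M,N)$ and $\Ext_A^j(N,M)$ have the same length for all large
$i$ and $j$ for which $d$ divides $i+j+1$.  In particular, both
sequences of lengths are eventually periodic.
\end{Theorem}

\begin{proof}
The first statement is theorem \ref{thm:semilocal} with $C = A$.  If
$A$ is artinian, then it is a Frobenius algebra over a coefficient
field with $\sigma$ equal to the identity, and lengths are dimensions.
So the second statement follows from theorem \ref{thm:Frobenius} and
equation \eqref{equ:lengths}.
\end{proof}

\section{The limits of symmetry}
\label{sec:limits}

This section realizes the zeros of an exponential sum in Tate
cohomology, and uses this to test the hypotheses of theorem
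\ref{thm:Frobenius}.

\begin{Setup}
\label{set:example}
Let $k$ be any field, let $q_1, \ldots, q_r$ be non-zero elements of
$k$, let $c_1, \ldots, c_r$ be elements which are not all zero, and
set
\[
  f(n) = c_1 q_1^n + \cdots + c_r q_r^n.
\]
Let $\zeta(n)$ be $1$ if $f(n) = 0$, and $0$ otherwise.

Let $B$ be given by the quiver with vertex set $\BZ/4$ and arrows
$z_1, \ldots, z_r$ from each vertex to the next.  The relations are
$z_iz_j = 0$ and $z_iz_i = z_jz_j$ for $i \neq j$, along with all
paths of length three.  The linear form $\lambda$ which is $1$ on the
paths $z_iz_i$ and $0$ on shorter paths makes $B$ a Frobenius algebra.
Let $\theta$ be the automorphism which multiplies an arrow $z_i$ by
$q_i$ or $q_i^{-1}$, according as it starts at an even or an odd
vertex.

Put
\[
  A = B \oplus B\varepsilon
  \;\; \mbox{with} \;\;
  \varepsilon b = \theta(b)\varepsilon, \; \varepsilon^2 = 0,
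  \qquad
  A' = A \otimes_k k[\eta]/(\eta^2).
\]
The form $b + b'\varepsilon \mapsto \lambda(b')$ makes $A$ Frobenius,
so $A'$ is Frobenius too.  A complex $C$ of $B$-modules will be viewed
over $A$ and $A'$ with $\varepsilon$ and $\eta$ acting as zero.  For
$j$ in $\BZ$, write $C_j = (B\varepsilon)^{\otimes j} \otimes_B C$ for
its twist by a power of the invertible bimodule $B\varepsilon$.

Choose indecomposable projective $B$-modules $P$ and $Q$ at adjacent
vertices, so that $V = \Hom_B(Q,P)$ has basis $z_1, \ldots, z_r$ and
twisting by $B\varepsilon$ multiplies $z_i$ by $q_i$.  Then
$\Hom_B(P,Q) = 0$, and $P$ and $Q$ have only scalar endomorphisms.
Let $V' \subseteq V$ be the kernel of the form $z_i \mapsto c_i$, and
define complexes in degrees $-1$ and $0$ by
\[
  X = (Q \xrightarrow{\, z_1 + \cdots + z_r \,} P),
  \qquad
  Y = (V' \otimes_k Q \xrightarrow{\, \rm evaluation \,} P).
\]
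\end{Setup}

\begin{Proposition}
\label{pro:example}
In the situation of setup \ref{set:example}, the following hold.
\begin{enumerate}
  \item There are bounded $A$-modules $M$ and $N$ with
  \[
    e_n(M,N) = \zeta(n) + \zeta(n-1) \;\; \mbox{for} \;\; n \in \BZ.
  \]
  \item There are $A'$-modules $M'$ and $N'$, with projective
  resolutions of at most linear growth, so that
  \begin{align*}
    \Ext_{A'}^{\gg 0}(M',N') = 0
    & \; \Leftrightarrow \;
    f(n) \neq 0 \; \mbox{for each} \; n \geqslant 0, \\
    \Ext_{A'}^{\gg 0}(N',{}^{\sigma}\!M') = 0
    & \; \Leftrightarrow \;
    f(n) \neq 0 \; \mbox{for each} \; n < 0.
  \end{align*}
\end{enumerate}
\end{Proposition}

\begin{proof}
The complexes $\Hom_B(P,Y)$ and $\Hom_B(Q,Y)$ have cohomology $k$ and
$V/V'$, both in degree $0$.  The differential of $X_j$ is $\sum
q_i^jz_i$, and it induces multiplication by $f(j)$ between these
spaces.  Hence
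\begin{equation}
\label{equ:XY}
  \dim_k \HH^i \Hom_B(X_j,Y)
  = \begin{cases}
      \zeta(j) & \mbox{for $i = 0, 1$}, \\
      0 & \mbox{otherwise}.
    \end{cases}
\end{equation}

Recall from \cite{Buchweitz} and \cite{Rickard} that over a Frobenius
algebra, each bounded complex $C$ is isomorphic modulo perfect
complexes to a module $C^{\natural}$.  Up to projective summands, the
high syzygies of $C^{\natural}$ are the cokernels in a projective
resolution of $C$.  For $n \gg 0$ there are isomorphisms
$\Ext^n(C,C') \cong \Ext^n(C^{\natural},C'^{\natural})$.  If $T$ is a
complete resolution of $M$, then $\HH^n \Hom(T,C) \cong
\TExt^n(M,C^{\natural})$ for each $n$.

(1) Let $C$ be $X$ or $Y$.  Splicing the exact sequences
\[
  0 \rightarrow C_{j+1} \rightarrow A \otimes_B C_j
  \rightarrow C_j \rightarrow 0
\]
gives a double complex with two exact rows and with $A \otimes_B C_j$
in column $-j$.  Its total complex $T(C)$ is an exact complex of
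projective $A$-modules of constant dimension.  The columns with $j
\geqslant 0$ give a projective resolution of $C$.

So $M = \Coker(T(X)^{-1} \rightarrow T(X)^0)$ and $N = Y^{\natural}$
are bounded.  Since $\varepsilon$ annihilates $Y$, the horizontal
differential induces zero on $\Hom_A(T(X),Y)$, whence
\[
  \TExt_A^n(M,N) \cong \bigoplus_{j \in \BZ} \HH^{n-j} \Hom_B(X_j,Y).
\]
Now use equation \eqref{equ:XY}.

(2) Tensoring the resolution of $C$ from (1) with the minimal
resolution of $k$ over $k[\eta]/(\eta^2)$ gives a projective
resolution over $A'$ of linear growth.  For each bounded complex $C'$
of $B$-modules, it yields
\begin{equation}
\label{equ:quadrant}
  \Ext_{A'}^n(C,C')
  \cong \bigoplus_{j,l \geqslant 0} \HH^{n-j-l} \Hom_B(C_j,C').
\end{equation}
Set $M' = X^{\natural}$ and $N' = Y^{\natural}$, formed over $A'$.
Equations \eqref{equ:XY} and \eqref{equ:quadrant} give the first
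equivalence.

For the second, note that $DA' \otimes_{A'} B$ is the dual of
$\Hom_{A'}(B,A') = B\varepsilon\eta$.  Hence
\[
  {}^{\sigma}\!X \cong DA' \otimes_{A'} X
  \cong D(B\varepsilon) \otimes_B X
  \cong DB \otimes_B X_{-1}.
\]
As $X_{-1}$ consists of projective $B$-modules,
\[
  \Hom_B(Y_j,{}^{\sigma}\!X)
  \cong D\Hom_B(X_{-1},Y_j)
  \cong D\Hom_B(X_{-1-j},Y).
\]
So equations \eqref{equ:XY} and \eqref{equ:quadrant} show that
$\Ext_{A'}^{\gg 0}(Y,{}^{\sigma}\!X)$ vanishes precisely when
$\zeta(-1-j) = 0$ for each $j \geqslant 0$.
\end{proof}

\begin{Theorem}
\label{thm:sharp}
Let $k$ be a field.

The equivalence \eqref{equ:twisted} holds for all pairs of bounded
modules over all finite dimensional Frobenius $k$-algebras if and only
if $k$ has characteristic zero or is algebraic over a finite field.

Moreover, if $k$ has characteristic zero, then \eqref{equ:twisted}
fails for a pair of modules whose projective resolutions grow
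linearly.
\end{Theorem}

\begin{proof}
Characteristic zero is covered by theorem \ref{thm:Frobenius}.  If $k$
is algebraic over a finite field, then the usual counting argument
applies, cf.\ \cite{Alperin}.  The algebra and the bounded module $M$
are defined over a finite subfield, over which there are only finitely
many modules of each dimension.  So two syzygies of $M$ are
isomorphic, $e_n(M,N)$ is periodic on $\BZ$, and \eqref{equ:twisted}
follows from equation \eqref{equ:duality}.

Any other field has characteristic $p > 0$ and contains an element $t$
which is transcendental over $\BF_p$.  Take Lech's example
\cite{Lech},
\[
  f(n) = (1+t)^n - t^n - 1,
\]
whose zeros in $\BZ$ are $1, p, p^2, \ldots$.  The modules of
proposition \ref{pro:example}(1) have $\Ext_A^n(M,N) \neq 0$ for
infinitely many $n$.  But $e_n(M,N) = 0$ for $n \leqslant 0$, so
$\Ext_A^n(N,{}^{\sigma}\!M) = 0$ for each $n \geqslant 1$ by equation
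\eqref{equ:duality}.

For the last statement, apply proposition \ref{pro:example}(2) to
$f(n) = 2^n - 1$.
\end{proof}

\begin{Remark}
In characteristic zero, each finite set $S$ of integers is the zero
set of a function as in setup \ref{set:example}, namely $f(n) =
\prod_{s \in S}(2^n - 2^s)$.  So the exceptional set in theorem
\ref{thm:Frobenius} can be arbitrarily large and arbitrarily far from
zero.

For non-empty $S$, proposition \ref{pro:example}(1) gives bounded
modules whose Tate cohomology vanishes in high degrees without
vanishing identically.  The module $N$ then fails property (R) of
\cite{J}, so theorem \ref{thm:Frobenius} cannot be obtained from
rigidity.
\end{Remark}

\end{document}
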